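# Instability of scar states in the 2D PXP model against arbitrarily weak disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum many-body scars allow an interacting system to oscillate instead of relaxing. Exact diagonalization of the 2D PXP model on 24 sites has indicated that scars tolerate random fields up to a finite strength. We prove that this tolerance does not survive the thermodynamic limit. For $N$ atoms, a disorder strength of $N^{-1/2}$, up to logarithms, erases the Néel revivals and the evenly spaced spectrum. At any fixed weak disorder, every eigenstate has overlap at most $N^{-1+o(1)}$ with the Néel state. If the field distribution has soft edges, local oscillations also lose synchrony: the fraction of sites that keep a given amplitude at a common frequency up to time $T$ is bounded by a negative power of $T$. These results hold on the square and honeycomb lattices, for the pristine model and for finite-range stabilizers that follow the local drive. For a stabilizer of fixed amplitude we prove the loss of the revivals and of the evenly spaced spectrum at every fixed weak disorder.

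## I. Introduction

Most isolated quantum systems are expected to thermalize under their own dynamics. Arrays of Rydberg atoms provide a well-known exception: after a quench from the Néel state $|\mathbb Z_2\rangle$, they oscillate for many periods [1]. The effect is captured by the PXP model, in which $|\mathbb Z_2\rangle$ is concentrated on a tower of almost evenly spaced eigenstates, the scar states [2]. Small deformations of the model, called stabilizers, make the revivals almost perfect in one and two dimensions [3,4].

Every experiment contains disorder, so it matters whether these features are stable. Mondragon-Shem, Vavilov and Martin found that in the chain the oscillation frequency resists weak random fields, although the amplitude decays [5]. Huang, Wang and Li studied the 2D model [6]. On a $6\times4$ lattice they followed three signatures: large overlaps with $|\mathbb Z_2\rangle$, evenly spaced energies, and a peak of the magnetization at the scar frequency $\omega_{\rm scar}$. All three remain visible at a disorder strength $W\approx0.1\,\omega_{\rm scar}$, and they concluded that scars are stable up to a finite $W$. Lattices of this size cannot tell whether that threshold persists as $N\to\infty$.

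Existing analytical results leave the question open. Lin, Chandran and Motrunich proved that exact scars survive a perturbation of strength $\lambda$ for at least a time of order $\lambda^{-1/(d+1)}$ [7], and Mao, Sun and You argued for $\lambda^{-1/d}$ [8]. Both are lower bounds on the lifetime. The no-go theorems for time crystals [9,10] concern correlation functions and do not exclude oscillations after a quench. On the spectral side, the Berry–Esseen theorem bounds the overlap of a product state with any eigenstate by $O(N^{-1/2})$ [11]. Scar towers saturate this bound [11,12], so it cannot exclude them. Exponentially small overlaps are known for *typical* product states [13], which says nothing about $|\mathbb Z_2\rangle$.

In this work we show that none of the three signatures defines a stable phase. We prove that the spectral threshold vanishes at least as fast as $N^{-1/2}$, up to logarithms. We improve the overlap bound from $N^{-1/2}$ to $N^{-1+o(1)}$. We also prove that, for soft-edged disorder, no local observable keeps oscillating at a fixed frequency. To our knowledge this is the first proof that arbitrarily weak static disorder forbids such oscillations in a closed 2D quantum system. The proofs make no assumption about thermalization or localization.

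The main idea is that multiplying all couplings by $1+\epsilon$ speeds up time by the same factor. To shift the phase of an oscillation at time $T$, it suffices to take $\epsilon\sim1/T$ inside the light cone. This changes about $T^d$ random variables, at a statistical cost $\epsilon^2T^d/W^2\sim T^{d-2}/W^2$. In two dimensions the cost is bounded, so there is a fixed chance of losing the oscillation on every time scale.

Several ingredients have earlier counterparts. The marginal role of $d=2$ recalls the arguments of Imry and Ma and of Aizenman and Wehr [14], and studies of classical oscillator lattices [15]. Chatterjee rescaled random weights to bound fluctuations from below [16]. Pairing a deformation with its opposite is a standard Mermin–Wagner device [17]. Speeding up time inside a light cone goes back to work on one-dimensional Markov particle systems [18], where the randomness lies in the dynamics and not in the couplings.

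## II. Model

Consider an $L\times L$ periodic square lattice with $L$ even, $N=L^2$ sites, and sublattices A and B. Let $P_r^+$ and $P_r^-$ project site $r$ onto its excited and ground state, so that $\sigma_r^z=P_r^+-P_r^-$. In $|\mathbb Z_2\rangle$ exactly the A sites are excited. We set the Rabi frequency to $\Omega=1$ and define

$$X_r=\sigma^x_r\prod_{r'\sim r}P^-_{r'},\qquad Y_r=\sigma^y_r\prod_{r'\sim r}P^-_{r'},\qquad Z_r=\sigma^z_r ,$$

where $r'\sim r$ runs over nearest neighbors. These operators preserve the blockaded subspace, in which no two neighbors are excited. The clean Hamiltonian is

$$H_{\rm clean}=\tfrac12\sum_r X_r(1+K_r).$$

The stabilizer $K_r$ is any uniformly bounded real function of the $\sigma^z_{r'}$ with $0<|r'-r|\le R$, subject to $1+K_r\ge\frac12$ on sublattice A. The pristine model has $K_r=0$, and the stabilizer of Refs. [4,6] has $K_r\ge0$.

The random fields are $h_a(r)=W\xi_a(r)$ for $a=x,y,z$. We take $0<W\le\frac34$, a range that includes $W=\omega_{\rm scar}\approx0.68$. The $\xi_a(r)$ are independent, with a common density $p$ on $[-\frac12,\frac12]$ that has zero mean and bounded variation. The uniform density of Ref. [6] is an example. We call $p$ **soft-edged** if

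$$p(x)=(\tfrac14-x^2)^\kappa e^{w(x)},\qquad \kappa>3,\quad w\in C^2[-\tfrac12,\tfrac12].$$

Such densities approximate the uniform one arbitrarily well in $L^1$.

We consider two ways of adding the disorder. The model of Ref. [6] keeps the amplitude of the stabilizer fixed:

$$H_{\rm full}=H_{\rm clean}+\sum_r\big[h_x(r)X_r+h_y(r)Y_r+h_z(r)Z_r\big].\tag{1}$$

Alternatively, the stabilizer follows the local drive:

$$H(J)=\sum_rH_r,\qquad H_r=J_r^xX_r(1+K_r)+J^y_rY_r+J^z_rZ_r,\qquad J_r=(\tfrac12,0,0)+h(r).\tag{2}$$

The two models have the same clean limit, and they coincide for the pristine PXP model. Section III treats Eq. (2), which satisfies $H(sJ)=sH(J)$. Section IV treats Eq. (1).

Below, $C$ and $c$ are positive constants that may change from line to line. Unless stated otherwise they depend only on $R$, the bound on $K_r$, and $p$. We write $O(t)=e^{iHt}Oe^{-iHt}$.

We need three tools. The first is the standard consequence of the Lieb–Robinson bound and Duhamel's formula [19].

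**Lemma 1 (light cone).** There is a constant $v\ge1$ with the following property. Let two Hamiltonians of the above form, with all couplings bounded by 2, have the same terms within distance $\ell$ of a set $S$. If $O$ is supported in $S$ and $\|O\|\le1$, its two evolutions differ in norm by at most $C|S|e^{v|t|-\ell}$.

The second tool measures the cost of rescaling the couplings. It is proved in Appendix A.

**Lemma 2 (cost of rescaling).** Fix a set of $n$ sites.

(a) Multiplying their couplings by $1+\epsilon$, with $|\epsilon|\le\frac12$, changes the law of $J$ by at most $Cn|\epsilon|/W$ in total variation.

(b) If $p$ is soft-edged, the change is at most $C\sqrt n\,|\epsilon|/W$.

(c) Let $p$ be soft-edged, $n\le C_0T^2$ and $0<b\le T/2$. Let $\theta_\epsilon$ divide these couplings by $1+\epsilon$. For $|\epsilon|\le b/T$ there are weights $\Lambda_\epsilon(J)\ge0$ such that every measurable set $\mathcal F$ of couplings satisfies

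$$\mathbb P(\mathcal F)\ge\mathbb E\big[\mathbf 1_{\mathcal F}(\theta_\epsilon J)\,\Lambda_\epsilon(J)\big].\tag{3}$$

Moreover, there is an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le C(1+b^4/W^4)T^{-2}$ on which

$$\Lambda_\epsilon+\Lambda_{-\epsilon}\ge2e^{-Cb^2/W^2}\qquad\text{for all }|\epsilon|\le b/T.\tag{4}$$

The constants in (c) also depend on $C_0$.

The third tool says that a patch of Néel order cannot stay at rest.

**Lemma 3.** Let $S\subset{\rm A}$ and $\Pi=\prod_{r\in S}P^+_r$. Let $H$ be a sum of terms from Eq. (2) that includes $H_r$ for all $r\in S$. There is a constant $\delta_0>0$ such that, if $0<\delta\le\delta_0$ and $\delta^2|S|\le1$, then in every blockaded state

$$\langle\Pi(t)\rangle+\langle\Pi(t+\delta)\rangle\le2-c\,\delta^2|S|.\tag{5}$$

*Proof.* Put $Q_r=P^-_r$. Only the term $H_r$ fails to commute with $Q_r$, so

$$Q_r(\delta)=Q_r+\delta B_r+O(\delta^2),\qquad B_r=i[H_r,Q_r],$$

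with a uniform error in operator norm.

Let $\chi=\Pi\chi$ be a normalized blockaded state and let $r\in S$. Then $Q_r\chi=0$ and the neighbors of $r$ are in the ground state. Since $J^x_r\ge\frac18$,

$$\|B_r\chi\|^2=\langle\chi|(J_r^x)^2(1+K_r)^2+(J^y_r)^2|\chi\rangle\ge 16^{-2}.$$

Hence $c\delta\le\|Q_r(\delta)\chi\|\le C\delta$ for small $\delta$. For distinct $r,r'\in S$, the operator $Q_r$ commutes with $B_{r'}$, so $Q_rB_{r'}\chi=0$. This gives $\|Q_r(\delta)Q_{r'}(\delta)\chi\|\le C\delta^2$.

In the state $e^{-iH\delta}\chi$, the defect number $D=\sum_{r\in S}Q_r$ therefore satisfies

$$\langle D\rangle\ge c\delta^2|S|,\qquad \langle D^2\rangle\le C\delta^2|S|+C\delta^4|S|^2\le 2C\delta^2|S|.$$

By Cauchy–Schwarz, $D\ge1$ has probability at least $\langle D\rangle^2/\langle D^2\rangle\ge c\delta^2|S|$. Thus $\|\Pi e^{-iH\delta}\Pi\|\le1-c\delta^2|S|$ on the blockaded subspace. Any two projectors obey $\|\Pi+\Pi'\|\le1+\|\Pi\Pi'\|$. Taking $\Pi'=\Pi(\delta)$ proves Eq. (5). ∎

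## III. Instability of the scar states

### A. Spectral properties

Let $\mu=\sum_n|\langle E_n|\mathbb Z_2\rangle|^2\delta_{E_n}$ be the energy distribution of the Néel state. Its Fourier transform is $G(t)=\langle\mathbb Z_2|e^{-iHt}|\mathbb Z_2\rangle$, and $F(t)=|G(t)|^2$ is the return probability. Evenly spaced scar states produce a comb in $\mu$ and revivals in $F$. We first show that the revivals disappear.

**Theorem 1.** Fix $k\ge1$ and $t_0>0$. There are constants $c_1,C_1$, depending also on $k$ and $t_0$, such that the following holds for large $N$. If

$$W\ge C_1(\ln N)^{5/2}N^{-1/2},\tag{6}$$

then with probability at least $1-N^{-k}$,

$$F(t)\le N^{-k}\qquad\text{for all }\quad t_0\le t\le T_N:=c_1W\sqrt{N/\ln N}.$$

The uniform distribution is allowed.

*Proof.* We claim that whenever $vt+1\le\ell\le L/C$,

$$\mathbb EF(t)\le\exp\!\big(-cW^2t^2N/\ell^4\big)+CNe^{vt-\ell}.\tag{7}$$

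Choose at least $cN/\ell^2$ disjoint balls of radius $2\ell+R$, centered on A sites. In ball $j$, let $S_j$ be the set of A sites within distance $\ell$ of the center, and let $\Pi_j$ be the corresponding projector of Lemma 3. Let $H^{(j)}$ be the sum of the $H_r$ with $r$ within distance $2\ell$ of the center. Both $|S_j|$ and the number $n$ of these terms are of order $\ell^2$. Define

$$q_j(t;J)=1-\langle\mathbb Z_2|e^{iH^{(j)}t}\,\Pi_j\,e^{-iH^{(j)}t}|\mathbb Z_2\rangle .$$

We have $|\mathbb Z_2\rangle\langle\mathbb Z_2|\le\prod_j\Pi_j$. Use Lemma 1 to replace $H$ by $H^{(j)}$ in each factor $\Pi_j(t)$. The new factors have disjoint supports and $|\mathbb Z_2\rangle$ is a product state, so

$$F(t)\le\prod_j(1-q_j)+CNe^{vt-\ell}.\tag{8}$$

The $q_j$ are independent, because they depend on disjoint sets of couplings.

Take $\epsilon=c'W/n$ and $\delta=\epsilon t$, with $c'$ a small constant. By Lemma 2(a), multiplying the couplings of $H^{(j)}$ by $1+\epsilon$ changes their law by at most $\frac14$. Since $t\le\ell$, the hypotheses of Lemma 3 also hold. For every realization,

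$$q_j(t;J)+q_j\big(t;(1+\epsilon)J\big)=q_j(t;J)+q_j(t+\delta;J)\ge2g,\qquad g=cW^2t^2/\ell^2 .$$

At least one of the two terms on the left is therefore at least $g$. The probabilities of these two events differ by at most $\frac14$, so $\mathbb P(q_j\ge g)\ge\frac38$. Hence $\mathbb E(1-q_j)\le e^{-3g/8}$, and Eq. (8) gives Eq. (7).

Now put $k'=3k+4$ and $\ell=vt+(k'+1)\ln N$. The second term in Eq. (7) is at most $CN^{-k'}$. The exponent in the first term has magnitude at least

$$c_kW^2N\min\{t^{-2},\;t^2(\ln N)^{-4}\}.$$

This exceeds $k'\ln N$ on $[t_0,T_N]$ if $c_1$ is small and $C_1$ is large. Thus $\mathbb EF(t)\le CN^{-k'}$ on that interval. Finally, $|F'(t)|\le CN$. Markov's inequality and a union bound over a time grid of spacing $N^{-k-2}$ complete the proof. ∎

The absence of revivals forces the energy distribution to be smooth on very fine scales. Let $\gamma$ be the Gaussian measure with the same mean $\bar E$ and variance $\sigma^2$ as $\mu$.

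**Theorem 2.** Under condition (6), with a sufficiently large constant $C_1$, the following holds for large $N$ with probability at least $1-N^{-4}$. For every interval $I$,

$$|\mu(I)-\gamma(I)|\le C\left(\frac{\sqrt{\ln N}}{WN}+\frac{|I|}{N}\right).\tag{9}$$

In particular, every eigenstate satisfies

$$|\langle E_n|\mathbb Z_2\rangle|^2\le\frac{C\sqrt{\ln N}}{WN}.\tag{10}$$

*Proof.* Only A sites can flip in $|\mathbb Z_2\rangle$, so

$$\sigma^2=\sum_{r\in\rm A}\langle\mathbb Z_2|(J_r^x)^2(1+K_r)^2+(J_r^y)^2|\mathbb Z_2\rangle\in[cN,CN].$$

We use the cluster expansion of Wild and Alhambra (Theorem 10 of Ref. [20]; see also the proof of Theorem 1 in Ref. [11]). For a product state and a Hamiltonian with bounded terms of finite range, it gives an $N$-independent time $t_*>0$ such that

$$|\ln G(t)+i\bar Et+\sigma^2t^2/2|\le CN|t|^3\qquad(|t|\le t_*).$$

Let $G_\gamma(t)=e^{-i\bar Et-\sigma^2t^2/2}$. For a small enough constant $t_0$, it follows that $|G-G_\gamma|\le CN|t|^3e^{-\sigma^2t^2/4}$ when $|t|\le t_0$. For $t_0\le|t|\le T_N$, Theorem 1 with $k=4$ gives $|G|\le N^{-2}$, while $|G_\gamma|\le e^{-cN}$. With $T=T_N$ we obtain

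$$\int_{-T}^{T}|G-G_\gamma|\,dt\le C/N.\tag{11}$$

By the Beurling–Selberg construction [21], there are functions $f_-\le\mathbf 1_I\le f_+$ with Fourier transforms supported in $[-T,T]$ and $\|f_\pm-\mathbf 1_I\|_1=2\pi/T$. Equation (11) gives $|\int f_\pm\,d(\mu-\gamma)|\le C(|I|+1/T)/N$. The density of $\gamma$ is at most $C/\sqrt N$, so $\int|f_\pm-\mathbf 1_I|\,d\gamma\le C/(T\sqrt N)$. Together,

$$|\mu(I)-\gamma(I)|\le C\left(\frac1{T\sqrt N}+\frac{|I|}N\right).\tag{12}$$

This is Eq. (9). Taking $I$ to be a single point gives Eq. (10). ∎

Theorem 2 excludes a scar tower even when each level is broadened into a band. Consider bands of width $\phi\Delta$ repeated with a fixed spacing $\Delta$, where $0\le\phi\le1$. By Chebyshev's inequality, the energies with $|E-\bar E|>u\sigma$ carry weight at most $u^{-2}$. Only $O(u\sqrt N/\Delta)$ bands lie in the remaining window. Summing Eq. (9) over them, and letting first $N\to\infty$ and then $u\to\infty$, shows that **the bands carry total weight $\phi+o(1)$**. They are no more populated than the gaps between them. An exact tower corresponds to $\phi=0$ and carries vanishing weight.

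### B. Quench dynamics from the $|\mathbb Z_2\rangle$ state

A small return probability does not by itself rule out local oscillations. For example, spins precessing about a slightly tilted axis can oscillate forever while their joint overlap with any fixed Néel pattern is small. We therefore study local observables directly.

Let $O$ satisfy $\|O\|\le1$ and be supported in a ball of radius $r_0$. It may be $\sigma^z_r$, or the staggered magnetization of a block. Define

$$M(t)=\langle\mathbb Z_2|O(t)|\mathbb Z_2\rangle,\qquad\tilde M(\omega,T)=\frac1T\int_0^TM(t)e^{-i\omega t}\,dt .$$

A persistent oscillation at frequency $\omega$ makes $|\tilde M(\omega,T)|$ stay above a positive constant as $T\to\infty$.

**Theorem 3.** Let $p$ be soft-edged. Fix $W>0$, an amplitude $0<a\le1$, a frequency $\omega_0>0$, and $r_0$. There are $\eta>0$ and $T_*<\infty$, independent of $N$, such that for all $\omega\ge\omega_0$ and $T\ge T_0\ge T_*$,

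$$\mathbb P\Big(|\tilde M(\omega,t)|\ge a\ \text{ for all }t\in[T_0,T]\Big)\le4\,(T_0/T)^{\eta}.\tag{13}$$

The same bound holds on the infinite lattice. There, for each $\omega\ne0$, almost surely $\liminf_{T\to\infty}|\tilde M(\omega,T)|=0$.

*Proof.* Put

$$m=\lfloor16/a^2\rfloor+1,\qquad b=2\pi m/\omega_0,\qquad\rho=1+8m/a .$$

All times denoted by $T$ or $T'$ below are at least $T_*$, which we increase finitely many times. Initially take $T_*\ge\max(r_0,2b,1)$.

*Step 1: rescaling shifts the frequency.* Fix $T$. For $1\le|j|\le m$ let $\epsilon_j=2\pi j/(\omega T)$, so that $|\epsilon_j|\le b/T$. Let $\theta_j$ divide by $1+\epsilon_j$ all couplings within distance $(v+1)T$ of the support of $O$. This involves at most $C_0T^2$ sites.

The couplings $\theta_jJ$ and $J/(1+\epsilon_j)$ agree in that region. By Lemma 1 and $H(sJ)=sH(J)$, for $t\le T$,

$$M(t;\theta_jJ)=M\big(t/(1+\epsilon_j);J\big)+O(e^{-T}).$$

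Insert this into $\tilde M(\omega,T';\theta_jJ)$, with $T'\le T$, and change variables. The result is $\tilde M\big(\omega+2\pi j/T,\;T'/(1+\epsilon_j);J\big)+O(e^{-T})$. Restoring the length of the averaging window to $T'$ costs at most $2|\epsilon_j|$. Hence

$$\big|\tilde M(\omega,T';\theta_jJ)-\tilde M(\omega+2\pi j/T,T';J)\big|\le C_2/T,\tag{14}$$

where $C_2$ depends on $b$ and $r_0$.

*Step 2: some pair of rescalings removes the oscillation at time $T$.* Bessel's inequality on $[0,T]$ gives

$$\sum_{j\in\mathbb Z}|\tilde M(\omega+2\pi j/T,T;J)|^2\le1 .$$

At most $16/a^2<m$ of these coefficients have modulus at least $a/4$. So there is a $j\in\{1,\dots,m\}$ for which the coefficients at $j$ and $-j$ are both smaller than $a/4$. If $T_*\ge4C_2/a$, Eq. (14) yields

$$|\tilde M(\omega,T;\theta_{j}J)|<a/2\quad\text{and}\quad|\tilde M(\omega,T;\theta_{-j}J)|<a/2.\tag{15}$$

*Step 3: earlier times are barely affected.* Since $|M|\le1$, we have $|\partial_\omega\tilde M(\omega,T')|\le T'/2$. With Eq. (14), for every $1\le|j|\le m$ and large $T_*$,

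$$\big|\tilde M(\omega,T';\theta_jJ)-\tilde M(\omega,T';J)\big|\le\frac{\pi mT'+C_2}{T}\le\frac{4mT'}{T}.\tag{16}$$

*Step 4: a fixed fraction of realizations is lost on each scale.* Let $T_k=T_0\rho^k$ and define

$$\mathcal E_k=\Big\{J:\ |\tilde M(\omega,T_i;J)|\ge a\big(1-\tfrac12\rho^{\,i-k}\big)\ \text{ for }i=0,\dots,k\Big\}.$$

The thresholds increase with $k$, so $\mathcal E_k\subset\mathcal E_{k-1}$.

Take $k\ge1$ and $J\in\mathcal E_k$, and use the maps $\theta_j$ for $T=T_k$. By Eq. (16), the amplitude at $T_i$ drops by at most $4m\rho^{i-k}$. Our choice of $\rho$ gives

$$a\big(1-\tfrac12\rho^{\,i-k}\big)-4m\rho^{\,i-k}=a\big(1-\tfrac12\rho^{\,i-k+1}\big),$$

so $\theta_jJ\in\mathcal E_{k-1}$ for every $j$. The threshold in $\mathcal E_k$ at $i=k$ is $a/2$. By Eq. (15), there is thus a $j$ for which both $\theta_jJ$ and $\theta_{-j}J$ lie in $\mathcal F=\mathcal E_{k-1}\setminus\mathcal E_k$.

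Sum Eq. (3) over the $2m$ values $\epsilon_j$ and apply Eq. (4) to this pair:

$$2m\,\mathbb P(\mathcal F)\ge2e^{-Cb^2/W^2}\,\mathbb P(\mathcal E_k\cap\mathcal G).$$

Set $\beta=m^{-1}e^{-Cb^2/W^2}\le1$ and $C_3=C(1+b^4/W^4)$. The last inequality implies

$$(1+\beta)\,\mathbb P(\mathcal E_k)\le\mathbb P(\mathcal E_{k-1})+\beta C_3T_k^{-2}.$$

Iterating, and using $\rho\ge9$,

$$(1+\beta)^k\,\mathbb P(\mathcal E_k)\le1+C_3T_0^{-2}\sum_{i\ge1}2^{i-1}\rho^{-2i}\le2$$

for large $T_*$. The event in Eq. (13) is contained in $\mathcal E_k$ for $k=\lfloor\ln(T/T_0)/\ln\rho\rfloor$. This proves Eq. (13) with

$$\eta=\frac{\ln(1+\beta)}{\ln\rho}>0 .$$

Each rescaling changes only finitely many couplings, so the proof applies unchanged on the infinite lattice. Letting $T\to\infty$, and taking a countable union over $a$ and $T_0$, gives the almost sure statement. Negative frequencies follow by applying the result to $O^\dagger$. ∎

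A sample cannot avoid this conclusion by selecting its own collective frequency. Write $\tilde M_r$ for the amplitude of $O=\sigma^z_r$.

**Corollary.** Fix $0<\omega_0<\omega_1$ and $T\ge T_0\ge T_*$, where $\eta$ and $T_*$ are the constants of Theorem 3 for amplitude $a/2$. With probability tending to one as $N\to\infty$, simultaneously for all $\omega\in[\omega_0,\omega_1]$,

$$\frac1N\,\#\Big\{r:\ |\tilde M_r(\omega,t)|\ge a\text{ for all }t\in[T_0,T]\Big\}\le5\,(T_0/T)^\eta .$$

*Proof.* Round $\omega$ to a finite grid in $[\omega_0,\omega_1]$ of spacing at most $a/(2T)$. This changes the amplitudes by at most $a/8$. By Lemma 1, restricting $H$ to a ball of fixed radius around $r$ changes them by at most another $a/8$.

Every counted site therefore has truncated amplitude at least $3a/4$ throughout $[T_0,T]$ at a grid frequency. That event implies a true amplitude of at least $a/2$, so its probability is at most $4(T_0/T)^\eta$. These events are independent for distant sites. Chebyshev's inequality, applied at each of the finitely many grid frequencies, completes the proof. ∎

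The same mechanism limits the height of every late revival, uniformly in time and system size.

**Proposition.** Let $p$ be soft-edged. For every $r\in{\rm A}$ and every $t\ge1+\ln(1/W)$,

$$\mathbb E\langle\sigma^z_r(t)\rangle\le1-cW^2 .$$

Consequently the mean staggered magnetization per site, which starts at 1, is at most $1-cW^2/2$ at all such times.

*Proof.* Let $q(t;J)=\langle P^-_r(t)\rangle$ and $\delta=c'W$, with $c'$ small. Lemma 3 for $S=\{r\}$ gives $q(t;J)+q(t+\delta;J)\ge c\delta^2$.

Let $J'$ be obtained by multiplying by $1+\delta/t$ the couplings within distance $\ell=vt+2\ln(1/\delta)+C$ of $r$. For large $C$, Lemma 1 gives $|q(t;J')-q(t+\delta;J)|\le c\delta^2/2$. By Lemma 2(b), the laws of $J$ and $J'$ differ by at most $C\ell\delta/(Wt)\le Cc'\ln(1/c')\le\frac14$.

As in the proof of Theorem 1, $\mathbb P(q\ge c\delta^2/4)\ge\frac38$. The claim follows from $\langle\sigma^z_r(t)\rangle=1-2q$. ∎

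### C. Nature of the stability seen in small lattices

These results are consistent with the numerics of Ref. [6]. Write $V=H-H_{\rm clean}$. The fields are independent and centered, so $\mathbb E\|V\varphi\|^2\le CW^2N$ for any fixed unit vector $\varphi$. Duhamel's formula then gives

$$\mathbb E\,\big\|(e^{-iHt}-e^{-iH_{\rm clean}t})|\mathbb Z_2\rangle\big\|\le CWt\sqrt N .\tag{17}$$

Any revival of the clean model at a fixed time therefore survives when $W\ll N^{-1/2}$. By Theorem 1, it is erased once $W$ exceeds $N^{-1/2}$ by a power of $\ln N$. **For a model with revivals, the disorder threshold is thus $N^{-1/2+o(1)}$**, and on 24 sites it cannot be distinguished from a constant.

The exponent $-\frac12$ is attained within our class. With $K_r=0$ on A and $K_r=-1$ on B, the A spins of the clean model precess freely and revive exactly at every size.

What does survive at fixed $W$ is a transient local oscillation. By the argument of Ref. [7], local observables follow the clean dynamics for $t\ll W^{-1/3}$, uniformly in $N$. Theorem 3 shows that this transient cannot turn into persistent synchronized motion.

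The proof of Theorem 3 used only the light cone, the independence of the initial state from the disorder, and the linearity of $H$ in its random couplings. It therefore applies to any finite-range 2D spin Hamiltonian $\sum_iJ_iV_i$ with uniformly bounded terms and independent couplings $J_i=\bar J_i+W\xi_i$, where the $\bar J_i$ are bounded and the $\xi_i$ are soft-edged. In $d>2$ dimensions the exponent in Eq. (4) acquires a factor $T^{d-2}$, and the argument fails.

## IV. Stabilizer of fixed amplitude

In $H_{\rm full}$ the stabilizer does not scale with the random couplings, so the preceding argument is unavailable. A different argument still removes the revivals and the comb. The next theorem covers exactly the model of Ref. [6], including its uniform disorder.

**Theorem 4.** Consider $H_{\rm full}$ at any fixed $W>0$. For $0<t_0<T$ there are constants $c,C$, depending also on $W,t_0,T$, such that

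$$\mathbb EF(t)\le Ce^{-cN^{1/3}}\qquad(t_0\le t\le T).$$

Moreover, $\sqrt N\sup_{|I|\le1}|\mu(I)-\gamma(I)|\to0$ in probability. In particular, all overlaps with $|\mathbb Z_2\rangle$ are $o(N^{-1/2})$, and bands of width $\phi\Delta$ and spacing $\Delta$ carry weight $\phi+o(1)$.

*Proof.* Fix $r\in{\rm A}$. Let $H$ be $H_{\rm full}$, or its restriction to a ball around $r$. Write $H=\lambda X+H_0$, with $X=X_r$ and $\lambda=h_x(r)$. Set $q(\lambda)=\langle\mathbb Z_2|P_r^-(t)|\mathbb Z_2\rangle$. We show that $\mathbb E_\lambda q\ge c_0>0$, uniformly in the other fields, the ball, $N$, and $t\in[t_0,T]$.

First consider large $\lambda$, outside the support of the disorder. Let $\mathsf P_x$ be the spectral projectors of $X$, with $x=0,\pm1$. Define

$$H_{\rm d}=\sum_x\mathsf P_xH_0\mathsf P_x,\qquad V=H_0-H_{\rm d},\qquad \mathsf S=\sum_{x\ne x'}\frac{\mathsf P_xV\mathsf P_{x'}}{x-x'} .$$

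Then $[X,\mathsf S]=V$. The operators $V$, $\mathsf S$ and $[H_{\rm d},\mathsf S]$ are supported near $r$ and uniformly bounded.

Let $U(s)=e^{-iHs}$ and $U_{\rm d}(s)=e^{-i(\lambda X+H_{\rm d})s}$. Differentiation gives

$$\frac{d}{ds}\big(U^\dagger \mathsf SU_{\rm d}\big)=\lambda\frac d{ds}\big(U^\dagger U_{\rm d}\big)+iU^\dagger\big([H_{\rm d},\mathsf S]+V\mathsf S\big)U_{\rm d}.$$

Integrating shows that $\|U(t)-U_{\rm d}(t)\|\le C(1+t)/|\lambda|$.

The Néel state lies in the subspace $X^2=1$, which $U_{\rm d}$ preserves. On this subspace, increasing $\lambda$ by $\pi/(2t)$ multiplies $U_{\rm d}(t)$ by $-iX$, which flips spin $r$. Therefore

$$q(\lambda)+q\big(\lambda+\pi/(2t)\big)=1+O\big((1+T)/\lambda\big).$$

It follows that $q\ge\frac14$ at some point of a bounded interval that depends only on $t_0$ and $T$.

Next, $q$ extends to an entire function with $|q(\lambda)|\le e^{2T|{\rm Im}\,\lambda|}$. Suppose that $\mathbb E_\lambda q\to0$ along some sequence of such functions. By Montel's theorem, a subsequence converges locally uniformly to an entire function. The limit is nonnegative on the real line and has zero mean, so it vanishes on a set of positive measure, and hence everywhere. This contradicts the previous paragraph, so $c_0>0$.

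Now repeat the derivation of Eq. (8) with each $S_j$ a single A site and $\ell=N^{1/3}$. We obtain

$$\mathbb EF(t)\le e^{-cc_0N/\ell^2}+CNe^{vT-\ell},$$

which is the first claim.

For the second claim, note that $\sigma^2\ge\sum_{r\in\rm A}h_y(r)^2\ge cW^2N$ with probability tending to one. The short-time estimate in the proof of Theorem 2 then holds with constants that depend on $W$. By the first claim and Markov's inequality, Eq. (11), and hence Eq. (12), holds with probability tending to one for each fixed $T\ge1$. The constant in Eq. (12) does not depend on $T$, so we may let $T\to\infty$ after $N\to\infty$. The statement about bands follows as in Sec. III A. ∎

## V. Summary and outlook

We have shown that the finite disorder threshold seen in small 2D PXP lattices is a finite-size crossover. At any fixed weak disorder, the large overlaps, the evenly spaced spectrum and the revivals vanish as $N\to\infty$. For the pristine model, and for stabilizers that follow the drive, the threshold is at most $N^{-1/2+o(1)}$ and the overlaps are at most $N^{-1+o(1)}$. For these models with soft-edged disorder, the fraction of sites that stay synchronized is bounded by a negative power of time.

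Several questions remain open.

- Theorem 3 needs soft edges and a random amplitude for every term. We have not proved it for the uniform distribution or for $H_{\rm full}$ with $K_r\neq0$.
- The exponent $\eta$ is very small at weak disorder and should not be read as the actual decay rate.
- Theorem 3 concerns observables of bounded support. It does not exclude a residual oscillation of the average over the infinite lattice, for which we have only the Proposition.
- We have not addressed eigenstate entanglement, localization at strong disorder, or whether synchronized oscillations can survive in three dimensions.

## Appendix A: Proof of Lemma 2

A single coupling has density $\varrho(y)=W^{-1}p\big((y-\bar J)/W\big)$, where $\bar J\in\{0,\frac12\}$. This density is supported in $[-1,1]$. After multiplication by $s\in[\frac12,\frac32]$, it becomes $\varrho_s(y)=\varrho(y/s)/s$.

(a) We have $\partial_s\varrho_s=-s^{-1}\partial_y(y\varrho_s)$. Since $p$ has bounded variation, this is a measure of total variation at most $C/W$. Integrate over $s$ and sum over the $3n$ couplings.

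(b) For soft edges, $\sqrt p$ has a square-integrable derivative on $\mathbb R$. Hence $\|\sqrt{\varrho_{1+\epsilon}}-\sqrt\varrho\|_2\le C|\epsilon|/W$. The square of this Hellinger distance is subadditive over independent variables, and the distance itself bounds the total variation distance.

(c) Label the $3n$ couplings by $i$, and put

$$\xi_i(\epsilon)=\frac{J_i/(1+\epsilon)-\bar J_i}{W},\qquad\Lambda_\epsilon=\prod_i\frac{p(\xi_i(\epsilon))}{(1+\epsilon)\,p(\xi_i)} .$$

Equation (3) is the change-of-variables formula. It is an inequality because $\theta_\epsilon$ need not map the support onto itself.

Let $d_i=\frac12-|\xi_i|$ be the distance to the edge. Since $\kappa>3$, the moment $\mathbb Ed_i^{-4}$ is finite. Define

$$\mathcal G=\Big\{\min_id_i\ge\frac{8b}{WT}\Big\}\cap\Big\{\sum_id_i^{-2}\le(3C_0\,\mathbb Ed_1^{-2}+1)\,T^2\Big\}.$$

By Markov's inequality and a union bound, the first condition fails with probability at most $Cn\,b^4/(WT)^4$. By Chebyshev's inequality, the second fails with probability at most $Cn/T^4$. Since $n\le C_0T^2$, this gives the stated bound on $\mathbb P(\mathcal G^c)$.

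For $|\epsilon|\le\frac12$ we have $|\xi_i'(\epsilon)|\le4/W$ and $|\xi_i''(\epsilon)|\le16/W$. On $\mathcal G$, and for $|\epsilon|\le b/T$, the point $\xi_i(\epsilon)$ therefore stays at distance at least $d_i/2$ from the edge. There $|(\ln p)'|\le C/d_i$ and $|(\ln p)''|\le C/d_i^2$. It follows that

$$|\partial_\epsilon^2\ln\Lambda_\epsilon|\le CW^{-2}\sum_id_i^{-2}\le CT^2/W^2 .$$

Because $\Lambda_0=1$ and the first-order terms cancel, $\ln\Lambda_\epsilon+\ln\Lambda_{-\epsilon}\ge-Cb^2/W^2$. The inequality of arithmetic and geometric means gives Eq. (4). ∎

## Appendix B: Scar states in a 2D honeycomb lattice

The proofs use three properties of the lattice. It is bipartite with sublattices of equal density, it has bounded degree, and a ball of radius $\ell$ contains of order $\ell^2$ sites until it wraps around the torus. A periodic honeycomb lattice of bounded aspect ratio has all three. The honeycomb stabilizer of Refs. [4,6] is a nonnegative combination of products of projectors on nearby sites, so it is an admissible $K_r$. All of the above results therefore hold on the honeycomb lattice, with different constants.

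## References

1. H. Bernien *et al.*, Nature **551**, 579 (2017).
2. C. J. Turner, A. A. Michailidis, D. A. Abanin, M. Serbyn, and Z. Papić, Nat. Phys. **14**, 745 (2018).
3. S. Choi *et al.*, Phys. Rev. Lett. **122**, 220603 (2019).
4. A. A. Michailidis, C. J. Turner, Z. Papić, D. A. Abanin, and M. Serbyn, Phys. Rev. Research **2**, 022065 (2020).
5. I. Mondragon-Shem, M. G. Vavilov, and I. Martin, arXiv:2010.10535.
6. K. Huang, Y. Wang, and X. Li, *Stability of scar states in 2D PXP model against random disorders*, arXiv:2102.08241.
7. C.-J. Lin, A. Chandran, and O. I. Motrunich, Phys. Rev. Research **2**, 033044 (2020).
8. M.-Y. Mao, Z. Sun, and W.-L. You, arXiv:2602.21962.
9. H. Watanabe and M. Oshikawa, Phys. Rev. Lett. **114**, 251603 (2015).
10. Y. Huang, arXiv:1912.01210.
11. M. Cramer, F. G. S. L. Brandão, M. Guţă, Á. M. Alhambra, and M. Scandi, arXiv:2605.03829.
12. Á. M. Alhambra, A. Anshu, and H. Wilming, arXiv:1911.05637.
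13. W. Lee, S. Pilatowsky-Cameo, and S. Choi, arXiv:2609.26885, and references therein.
14. Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975); M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
15. H. Hong, H. Park, and M. Y. Choi, arXiv:cond-mat/0408553.
16. S. Chatterjee, arXiv:1706.04290.
17. C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981); for a version with independent random weights, see B. Dembin, D. Elboim, and R. Peled, arXiv:2307.01162.
18. T. S. Mountford, J. Math. Kyoto Univ. **35**, 43 (1995); A. F. Ramírez and S. R. S. Varadhan, J. Math. Kyoto Univ. **36**, 869 (1996).
19. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006).
20. D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023), arXiv:2210.11490.
21. J. D. Vaaler, Bull. Amer. Math. Soc. **12**, 183 (1985).
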